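\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{result}{Result}
\journal{Physics Letters A}

\begin{document}

\begin{frontmatter}

\title{Collapse and boundedness in the $\mathcal{PT}$-invariant nonlocal nonlinear Schr\"odinger equation:\\ $N$ bright soliton solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive criteria for the collapse and boundedness of the $N$ bright soliton solutions of the nonlocal nonlinear Schr\"odinger (NNLS) equation, for arbitrary $N$. Generic wave numbers force infinitely many collapses, and a bounded solution obeys two sum rules at each velocity. When the wave numbers are paired as in the local equation, the solitons are bounded for all positions and phases if and only if an explicit Pick matrix is positive definite. These criteria determine all bounded two soliton solutions, and all bounded standing $N$ soliton solutions with rationally independent frequencies. Pairing is necessary for boundedness when $N\le2$. For every $N\ge3$ we construct bounded breathers whose wave numbers are not paired.
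\end{abstract}

\end{frontmatter}

\section{Introduction}

Our aim is to decide from its parameters whether a bright soliton solution of the NNLS equation \cite{AM13},
\begin{equation}
iq_t(x,t)-q_{xx}(x,t)-2q^2(x,t)\,q^*(-x,t)=0, \label{nnls}
\end{equation}
stays bounded. Already the one soliton solution can blow up \cite{AM13,AM16}. Stalin, Senthilvelan and Lakshmanan \cite{SSL} obtained one and two soliton formulas by treating $q^*(-x,t)$ as a separate field, and described their one soliton solution as in general non-singular. Such formulas solve (\ref{nnls}) itself only under constraints on the parameters \cite{GP,Yang}. The constrained $N$ soliton solution was found by Yang \cite{Yang} and by Feng, Luo, Ablowitz and Musslimani \cite{FLAM}.

Much less is known about its singularities. Yang observed in examples that repeated collapse is typical, that some multi-solitons stay bounded, and that moving waves can change their amplitude exponentially \cite{Yang}. Non-singularity conditions for a single double-pole soliton are given in \cite{YC}, and a sufficient condition for multi-solitons of the different, reverse-time equation in \cite{THL}. In \cite{RS} the blow-up set of a perturbed multi-soliton is described implicitly by a system of equations. We know of no earlier criterion that decides boundedness for (\ref{nnls}) at arbitrary $N$. Results 1--3 below give such criteria, Result 4 settles $N=2$, and Result 5 gives bounded solitons of a new kind.

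We first recall the solution. Let $A=\{a_1,\dots,a_N\}$ and $B=\{b_1,\dots,b_N\}$ each consist of $N$ distinct wave numbers with positive real parts. For nonzero constants $\alpha_j,\beta_k$ put
\begin{subequations}\label{sol}
\begin{gather}
u_j=\alpha_je^{a_jx-ia_j^2t},\qquad v_k=\beta_ke^{b_kx+ib_k^2t},\\
C_{jk}=\frac1{a_j+b_k},\qquad M_{jk}=\frac{1+u_jv_k}{a_j+b_k},\qquad f=\det M,\\
q=\one^TM^{-1}u=\frac gf,\qquad p=v^TM^{-1}\one=\frac{\tilde g}f,
\end{gather}
\end{subequations}
where $\one=(1,\dots,1)^T$. Wherever $f\ne0$, these functions satisfy $iq_t=q_{xx}+2q^2p$ and $-ip_t=p_{xx}+2p^2q$ (\cite[Sec.~2.1]{FLAM}, \cite[Sec.~II]{Yang}). For $N=1,2$ they give the formulas of \cite{SSL}, with $a_j=i\bar k_j$, $b_j=ik_j$ and rescaled amplitudes.

We always assume that the parameters are \emph{admissible} \cite{Yang,FLAM}, meaning that $A$ and $B$ are each closed under conjugation and
\begin{equation}
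\alpha_{j'}=1/\alpha_j^*\ \text{ if }a_{j'}=a_j^*,\qquad
\beta_{k'}=1/\beta_k^*\ \text{ if }b_{k'}=b_k^*. \label{adm}
\end{equation}
Then $u_{j'}^*(-x,t)=1/u_j(x,t)$, and likewise for $v$, so that $M^*_{j'k'}(-x,t)=M_{jk}/(u_jv_k)$. Hence
\begin{equation}
p(x,t)=q^*(-x,t),\qquad f^*(-x,t)=\pm f(x,t)\Big/\prod_ju_jv_j, \label{sym}
\end{equation}
and $q$ solves (\ref{nnls}). We call the solution \emph{standing} if $A$ and $B$ are real. We call it \emph{paired} if one can label $b_j=a_j^*$, as for the local NLS equation.

Since $M_x=uv^T$ and $\diag(a)M+M\diag(b)=\one\one^T+uv^T$, differentiation of $(\log f)_x=v^TM^{-1}u$ gives the usual bilinear relation
\begin{equation}
(\log f)_{xx}=qp. \label{bil}
\end{equation}
For fixed $t$ the function $f$ is entire in $x$ and tends to $\det C\ne0$ as $x\to-\infty$. At each of its real zeros, $q(x,t)q^*(-x,t)$ therefore has a double pole. We call a real zero of $f$ a \emph{collapse}. The solution is \emph{bounded} if $\sup_{x,t}|q|<\infty$, and it then has no collapse.

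\section{Collapsing $N$ bright soliton solutions}

We compare dominant exponentials, as is done for line solitons \cite{BC}, and detect zeros through a change in the mean rotation of the argument, as in the theory of almost periodic functions \cite{JT}.

Let $Z=A\cup(-B)$. For $S\subset Z$ write $\sigma_S=\sum_{z\in S}z$ and $\theta_S=\sum_{z\in S}(zx-iz^2t)$. We show in the Appendix that
\begin{equation}
(f,g,\tilde g)=v_1\cdots v_N\,(\tau_N,\tau_{N+1},\tau_{N-1}),\qquad
\tau_n=\sum_{|S|=n}c_Se^{\theta_S}, \label{tau}
\end{equation}
where every constant $c_S$ is nonzero. On the line $x=st$ we have $\theta_S=t\phi_S(s)$, with
\begin{equation}
\phi_S=\sum_{z\in S}\phi_z,\qquad \phi_z(s)=zs-iz^2,\qquad
\re\phi_z(s)=(\re z)(s+2\im z).
\end{equation}
The $2N$ affine functions $\re\phi_z$ are distinct and nonconstant. For all but finitely many $s$ their values $\ell_1>\dots>\ell_{2N}$ are thus distinct and nonzero. For such a \emph{regular} $s$, let $S(s)$ consist of the $N$ points with the largest values. It is the unique maximizer of $\re\phi_S(s)$ among sets of size $N$. For any real $s_0$ put $S_\pm=S(s_0\pm0)$ and
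\begin{equation}
\omega(s_0)=\im\,[\phi_{S_+}(s_0)-\phi_{S_-}(s_0)].
\end{equation}
The real part of this difference vanishes by continuity.

Suppose that $\omega(s_0)\neq0$. Set $x=s_0t+y$ and $m=\re\phi_{S_\pm}(s_0)$, and consider
\begin{equation}
F(y,t)=e^{-mt}\tau_N=\sum_{|S|=N}c_S\,e^{\sigma_Sy}\,e^{(\phi_S(s_0)-m)t}.
\end{equation}
The terms with $\re\phi_S(s_0)<m$ decay as $t\to+\infty$. Among the others, $S_+$ has strictly the largest and $S_-$ strictly the smallest $\re\sigma_S$, because $\re\sigma_S$ is the slope of $\re\phi_S$. We can therefore fix $Y$, and then $T$, so that for $y=\pm Y$ and $t\ge T$ the modulus of the term $S_\pm$ exceeds the sum of the moduli of all other terms.

Assume that $F$ has no zero in a rectangle $|y|\le Y$, $t_1\le t\le t_1+L$, with $t_1\ge T$. Along the sides $y=\pm Y$ its argument changes by $L\im\phi_{S_\pm}(s_0)$, with an error less than $\pi$.

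To treat the other two sides, note that $\re F(\cdot,t)$ lies in a fixed finite dimensional space of exponential sums. A nonzero member of this space has at most a fixed number $n_0$ of zeros in $[-Y,Y]$. Otherwise, normalized members with ever more zeros would converge to a nonzero entire function, contrary to Hurwitz's theorem. Between zeros of $\re F$ the function $F$ stays in a half plane, so its argument changes by at most $\pi(n_0+1)$ on each of these sides. If $\re F(\cdot,t)\equiv0$, the argument is constant.

The total change around the rectangle is zero, so
\begin{equation}
|\omega(s_0)|\,L\le2\pi(n_0+2).
\end{equation}
Every longer rectangle thus contains a collapse. As $t\to-\infty$ the dominant sets are the complements of $S_\pm$. They give the same $|\omega(s_0)|$, and the same argument applies.

Next we consider growth. For regular $s$, Eq.~(\ref{tau}) gives
\begin{equation}
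|q(st,t)|\sim c\,e^{\ell_{N+1}t},\qquad |p(st,t)|\sim c'e^{-\ell_Nt}\qquad(t\to+\infty),
\end{equation}
with $c,c'>0$. Hence $\sup_x|q|$ grows at least exponentially unless exactly $N$ of the $\ell_i$ are positive for every regular $s$. Put
\[
A_\xi=\{a\in A:\im a=\xi\},\qquad B_\xi=\{b\in B:\im b=-\xi\}.
\]
For large $s$ exactly $N$ values are positive. As $s$ increases through $-2\xi$, the values belonging to $A_\xi$ become positive and those belonging to $-B_\xi$ become negative. The count therefore stays equal to $N$ precisely when $|A_\xi|=|B_\xi|$ for all $\xi$. In that case $S(s)=\{z:\re\phi_z(s)>0\}$. Since $\phi_z(-2\im z)=-i|z|^2$, we then have $\omega(-2\xi)=\sum_{B_\xi}|b|^2-\sum_{A_\xi}|a|^2$. We have proved the following.

\begin{result}
(i) If $\omega(s_0)\ne0$, there are $Y,T,L$ such that every time interval of length $L$ in $|t|\ge T$ contains a collapse with $|x-s_0t|\le Y$.

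(ii) A bounded solution satisfies, for every real $\xi$, the sum rules
\begin{equation}
|A_\xi|=|B_\xi|,\qquad \sum_{a\in A_\xi}|a|^2=\sum_{b\in B_\xi}|b|^2. \label{rules}
\end{equation}
If the first rule fails for some $\xi$, then $\sup_x|q|$ grows at least exponentially. If it holds for all $\xi$ and the second rule fails, there are infinitely many collapses.
\end{result}

In particular, a bounded solution whose velocities $-2\im a_j$ are distinct must be paired.

Result 1 also proves the generic collapse observed in \cite{Yang}. We have $S(s)=A$ for large positive $s$ and $S(s)=-B$ for large negative $s$. At the largest $s_0$ where $S(s)$ changes, a nonempty $I\subset A$ is exchanged for $-J$, with $J\subset B$ and $|J|=|I|$. If $\omega(s_0)=0$, then $s_0(\sum_Ia+\sum_Jb)=i(\sum_Ia^2-\sum_Jb^2)$, and so
\begin{equation}
\re\Big[\Big(\sum_Ia^2-\sum_Jb^2\Big)\Big(\sum_Ia+\sum_Jb\Big)^*\Big]=0. \label{gen}
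\end{equation}
Unless one of these finitely many polynomial equations holds, the solution collapses infinitely often, whatever $\alpha$ and $\beta$ are.

The real shift $a_j\to a_j+\epsilon$ preserves admissibility and turns the left side of (\ref{gen}) into a cubic with leading term $|I|^2\epsilon^3$. Every sufficiently small shift $\epsilon\ne0$ therefore produces collapse. If $f(x,0)$ has no real zero, then at $t=0$ the matrices $M$ and $M^{-1}$ are bounded on $x\le0$, uniformly for small $\epsilon$. So $q$, $p$ and their $x$-derivatives decay exponentially there, uniformly in $\epsilon$. By (\ref{sym}) the shifted initial data converge to $q(x,0)$ in every Sobolev norm. Thus every non-singular $N$ soliton solution is unstable by blow-up. For $N=1$ this instability is due to Genoud \cite{Gen}.

\section{Bounded $N$ bright soliton solutions}

We now take $b_j=a_j^*$. Then $C$ is positive definite, being the Gram matrix of the functions $e^{-a_jy}$ on $y>0$. The ratios
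\begin{equation}
\lambda_j=u_j/v_j^*=\alpha_j/\beta_j^*,\qquad \lambda_{j'}=1/\lambda_j^*,
\end{equation}
are independent of $x$ and $t$. Once they are fixed, the $\alpha_j$ set the positions and phases of the solitons and are restricted only by (\ref{adm}). Let $r_j$ be the square root of $\lambda_j$ with $-\pi/2<\arg r_j\le\pi/2$.

For $d\in\mathbb C^N$ define the Pick matrix
\begin{equation}
P[d]_{jk}=\frac{d_j+d_k^*}{a_j+a_k^*}.
\end{equation}
Pick's theorem \cite{Pick} says that $P[d]\ge0$ if and only if some function $h$, analytic with $\re h\ge0$ in $\re z>0$, satisfies $h(a_j)=d_j$ for all $j$. We show that boundedness is governed by $P[r]$.

Suppose first that $P[r]>0$, with smallest eigenvalue $\mu$. We extend the positivity argument known for the local equation (see, e.g., \cite{DMH}). Put $R=\diag(r_j)$, $E=\diag(u_j/r_j)$ and $D=(1+EE^\dagger)^{1/2}$. Then
\begin{equation}
K:=MR^\dagger=CR^\dagger+ERCE^\dagger,\qquad
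K+K^\dagger=P[r]+EP[r]E^\dagger\ge\mu D^2 .
\end{equation}
Hence $K$ is invertible and $\|DK^{-1}D\|\le2/\mu$. Since $q=r^\dagger K^{-1}Er$, we obtain for all $x,t$
\begin{equation}
|q|\le\frac2\mu\|D^{-1}r\|\,\|D^{-1}Er\|
\le\frac{\|D^{-1}r\|^2+\|D^{-1}Er\|^2}{\mu}=\frac1\mu\sum_j|\lambda_j|. \label{bound}
\end{equation}

Suppose next that $P[r]$ is not positive definite. We construct admissible $\alpha_j$ for which $f(0,0)=0$. The tools are convex separation, spectral factorization and interpolation into a slit plane, all familiar in control theory (for the last, see \cite{Tan}).

For a polynomial $w$ write $w^\#(z)=w(-z^*)^*$ and $\bar w(z)=w(z^*)^*$. Let $\mathcal K$ be the cone of polynomials of degree at most $2N-2$ that are nonnegative on the imaginary axis. By the Fej\'er--Riesz factorization, its members are the products $ww^\#$ with $\deg w\le N-1$. For a nonzero member, $w$ can be chosen without zeros in $\re z>0$. Polynomials of degree at most $N-1$ correspond to vectors $y\in\mathbb C^N$ through
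\[
w(z)=\Omega(z)\sum_k\frac{y_k}{z+a_k^*},\qquad \Omega(z)=\prod_k(z+a_k^*).
\]
With $\kappa_j=\Omega(a_j)\,\Omega'(-a_j^*)^*$, this gives
\begin{subequations}
\begin{gather}
w(a_j)=\Omega(a_j)(Cy)_j,\qquad w(-a_j^*)=\Omega'(-a_j^*)\,y_j, \label{wy}\\
(ww^\#)(a_j)=\kappa_j\,y_j^*(Cy)_j. \label{ww}
\end{gather}
\end{subequations}

We claim that there are $Q_1,Q_2\in\mathcal K$, not both zero, such that
\begin{equation}
Q_1(a_j)+\lambda_jQ_2(a_j)=0,\qquad j=1,\dots,N. \label{QQ}
\end{equation}
The pairs with $\int_0^1(Q_1+Q_2)(is)\,ds=1$ form a compact convex set. If the claim fails, the image of this set under the linear map in (\ref{QQ}) is strictly separated from the origin of $\mathbb C^N$. There are then $c_j$ with
\[
\re\sum_jc_j\,[Q_1(a_j)+\lambda_jQ_2(a_j)]>0
\]
for every nonzero pair. Take the pairs $(ww^\#,0)$ and $(0,ww^\#)$, and put $d_j=c_j\kappa_j$. By (\ref{ww}) we get $P[d]>0$ and $P[\lambda d]>0$, where $(\lambda d)_j=\lambda_jd_j$.

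Pick's theorem supplies $h_1,h_2$ with $h_1(a_j)=d_j$ and $h_2(a_j)=\lambda_jd_j$. Their real parts are positive at $a_1$, hence throughout the half plane. The function $h=\sqrt{h_2}/\sqrt{h_1}$ has $|\arg h|<\pi/2$ and $h(a_j)^2=\lambda_j$. So $h(a_j)=r_j$, $\re r_j>0$ and $P[r]\ge0$.

The strict inequality $P[\lambda d]>0$ survives when $\lambda_j$ is replaced by $(r_j-\delta)^2$ with small $\delta>0$. The same reasoning then gives $P[r-\delta\one]\ge0$. Thus $P[r]=P[r-\delta\one]+2\delta C>0$, a contradiction. This proves the claim.

It remains to respect the nonlocal constraint. Conjugating (\ref{QQ}) at the index $j'$ gives $\bar Q_2(a_j)+\lambda_j\bar Q_1(a_j)=0$. The nonzero polynomial $Q=Q_1+\bar Q_2\in\mathcal K$ therefore satisfies
\begin{equation}
Q(a_j)+\lambda_j\bar Q(a_j)=0. \label{Q}
\end{equation}
Factor $Q=ww^\#$ with $w$ free of zeros in $\re z>0$, so that $\bar Q=\bar w\bar w^\#$, and choose
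\begin{equation}
\alpha_j=w(a_j)/\bar w(a_j),\qquad \beta_j=(\alpha_j/\lambda_j)^*. \label{bad}
\end{equation}
These numbers are finite and nonzero, and they satisfy (\ref{adm}). Dividing (\ref{Q}) by $\lambda_j\bar w(a_j)$ and conjugating gives $\bar w(-a_j^*)=-\beta_jw(-a_j^*)$. Let $y\neq0$ and $\hat y$ be the vectors of $w$ and $\bar w$. By (\ref{wy}) we have $\hat y=-\diag(\beta)y$ and $Cy=\diag(\alpha)C\hat y$. Consequently
\[
M(0,0)\,y=[C+\diag(\alpha)C\diag(\beta)]\,y=0,
\]
which completes the construction.

\begin{result}
Fix paired wave numbers and ratios $\lambda_j$. All admissible solutions with these data are bounded if and only if
\begin{equation}
\left[\frac{\sqrt{\lambda_j}+(\sqrt{\lambda_k})^*}{a_j+a_k^*}\right]_{j,k=1}^N>0. \label{crit}
\end{equation}
If (\ref{crit}) holds, they all obey (\ref{bound}). If it fails, one of them collapses at $x=t=0$.
\end{result}

A single standing solution usually comes arbitrarily close to every choice of phases. Let $A$ and $B$ be real, and let the squares of the distinct elements of $A\cup B$ be linearly independent over $\mathbb Q$. Then (\ref{rules}) forces $A=B$ for a bounded solution.

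When $A=B$, a time translation replaces the unimodular $\alpha_j$ by $\alpha_je^{-ia_j^2t}$ and keeps $\lambda_j$ fixed. If (\ref{crit}) fails, Kronecker's theorem gives times $t_n$ at which these numbers converge to the values (\ref{bad}). Then $f(\cdot,t_n)$ converges locally uniformly in the complex plane to a nonzero entire function $\hat f$ with $\hat f(0)=0$. By (\ref{bil}), $(qp)(x,t_n)\to(\log\hat f)''(x)$ for small $x\ne0$. This limit is unbounded as $x\to0$, so $q$ is unbounded.

\begin{result}
Let $A$ and $B$ be real, and let the squares of the distinct elements of $A\cup B$ be linearly independent over $\mathbb Q$. The $N$ soliton solution is bounded if and only if $A=B$ and (\ref{crit}) holds.
\end{result}

For $N=1$, condition (\ref{crit}) is the known condition $\lambda_1\ne-1$ \cite{Yang,FLAM}, and (\ref{bound}) is attained at $x=0$. The even solitons of the local equation have $\lambda_j=1$ and $P[r]=2C$. Since (\ref{crit}) is an open condition, every paired set of wave numbers, standing or moving, carries an open set of bounded solutions around them.

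\section{Two bright soliton solution}

For $N=2$ no genericity assumption is needed. With $\Gamma_1=(a_1+b_1)(a_2+b_2)$ and $\Gamma_2=(a_1+b_2)(a_2+b_1)$ we have
\begin{equation}
\Gamma_1\Gamma_2f=\Gamma_2(1+u_1v_1)(1+u_2v_2)-\Gamma_1(1+u_1v_2)(1+u_2v_1). \label{f2}
\end{equation}

Consider paired wave numbers first. The rotation $\alpha_j\to e^{i\varphi}\alpha_j$, $\beta_j\to e^{-i\varphi}\beta_j$ changes neither $f$ nor $\lambda$. Together with time translations it reaches every admissible $\alpha$. For real $a_j$ this holds because $a_1^2\ne a_2^2$, and for $a_2=a_1^*$ because $|e^{-ia_1^2t}|$ takes all positive values. By Result 2, each solution is bounded if $P[r]>0$ and collapses at $x=0$ otherwise.

The diagonal of $P[r]$ is nonnegative, so the condition is $\det P[r]>0$. For real $a_j$ and $r_j=e^{i\gamma_j}$ it reads
\begin{equation}
(a_1+a_2)\Big|\sin\frac{\gamma_1-\gamma_2}2\Big|<|a_1-a_2|\cos\frac{\gamma_1+\gamma_2}2 . \label{c1}
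\end{equation}
For $a_{1,2}=\eta\pm i\xi$ and $r_{1,2}=\rho^{\pm1}e^{i\gamma}$ it reads
\begin{equation}
\eta\,|\rho-\rho^{-1}|<2|\xi|\cos\gamma . \label{c2}
\end{equation}

Unpaired wave numbers fall into three cases.

(a) Let $a_1>a_2$ and $b_1>b_2$ be real, so that $\Gamma_2>\Gamma_1>0$. If $a_1^2+a_2^2\ne b_1^2+b_2^2$, Result 1 gives infinitely many collapses. Otherwise $a_1\neq b_1$, and at $x=0$ the right side of (\ref{f2}), divided by $2(u_1u_2v_1v_2)^{1/2}$, is
\[
(\Gamma_2-\Gamma_1)\cos\chi_0+\Gamma_2\cos\chi_1-\Gamma_1\cos\chi_2 .
\]
The $\chi_i$ are real affine functions of $t$, and $\chi_1=\frac12\arg(u_1v_1/(u_2v_2))$ has slope $b_1^2-a_1^2\ne0$. The expression is nonnegative when $\cos\chi_1=1$ and nonpositive when $\cos\chi_1=-1$. So there are again infinitely many collapses.

(b) Let $A$ be a nonreal conjugate pair and $B$ be real. At $s=0$ the set $S(s)$ exchanges $-b_1$ and $-b_2$, so $|\omega(0)|=|b_1^2-b_2^2|\ne0$ and there are infinitely many collapses. The same holds with $A$ and $B$ interchanged.

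(c) Let $a_{1,2}=\eta\pm i\xi$ and $b_{1,2}=\eta'\mp i\zeta$, with $\xi,\zeta>0$. The lines $\re\phi_{a_1}$ and $\re\phi_{a_2}$ never meet, so the exchange leading to (\ref{gen}) has $|I|=1$. Eq.~(\ref{gen}) then reduces to $\eta=\eta'$, and $\eta\ne\eta'$ gives infinitely many collapses. If $\eta=\eta'$ and $\xi\ne\zeta$, the first rule in (\ref{rules}) fails.

\begin{result}
A two soliton solution is bounded if and only if it is paired and satisfies (\ref{c1}) in the standing case or (\ref{c2}) in the moving case. Every other solution collapses, except possibly in case (c) with $\eta=\eta'$ and $\xi\ne\zeta$, where $\sup_x|q|$ grows at least exponentially.
\end{result}

Condition (\ref{c1}) accounts for the two examples with $a_2=2a_1$ reported in \cite[Sec.~IV.B]{Yang}. The bounded one has $\gamma_1=\gamma_2=0$. The collapsing one has $|\gamma_1-\gamma_2|=3\pi/8-1/4$, for which $3|\sin\frac12(\gamma_1-\gamma_2)|>1$.

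The exception in Result 4 does occur. Take $\eta=\eta'$ and $\alpha_j=\beta_j=1$. Put $\kappa=2\eta$, $\nu=\xi+\zeta$ and $\delta=\xi-\zeta$, and assume $0<|\delta|\le\frac12\min(\kappa,\nu)$. With $X=\kappa x$, $T=\kappa\nu t$ and $\epsilon=\delta/\kappa$, Eq.~(\ref{f2}) shows that $f$ is a nowhere vanishing multiple of
\begin{align*}
G={}&(\nu^2-\delta^2)\cosh(X+i\epsilon T)+(\kappa^2+\nu^2)\cosh(T+i\epsilon X)\\
&-(\kappa^2+\delta^2)\cosh(\delta T/\nu+i\nu x).
\end{align*}
Reversing $x$ or $t$ conjugates $G$, so let $X,T\ge0$, $m=\min(X,T)$ and $n=\max(X,T)$. From $\cos\epsilon y\ge1-\epsilon^2e^y/3$ for $y\ge0$ we get
\begin{align*}
\re[e^{-i\epsilon m}\cosh(n+i\epsilon m)]&=\tfrac12[e^n+e^{-n}\cos2\epsilon m]\ge\cosh n-\tfrac13\epsilon^2e^n,\\
\re[e^{-i\epsilon m}\cosh(m+i\epsilon n)]&=\tfrac12[e^m\cos\epsilon(n-m)+e^{-m}\cos\epsilon(n+m)]\\
&\ge\cosh m-\tfrac13\epsilon^2e^n .
\end{align*}
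The last hyperbolic cosine in $G$ has modulus at most $\cosh T$. Therefore
\[
|G|\ge\big[\nu^2-\delta^2-\tfrac23(\delta^2+2\epsilon^2\nu^2)\big]\cosh n\ge\tfrac14\nu^2 .
\]
These solutions, for instance the one with $A=\{1\pm2i\}$ and $B=\{1\pm i\}$, are smooth for all time and yet unbounded.

\section{Unpaired bounded solutions with three or more solitons}

Results 3 and 4 suggest that a bounded solution is always paired. This fails at $N=3$. Let the indices run over $-1,0,1$, and for small $\epsilon>0$ choose the admissible parameters
\begin{equation}
\begin{gathered}
a_j=\sqrt{1+j\epsilon},\qquad b_k=\sqrt{1+2k\epsilon},\\
\alpha_0=\beta_0=1,\qquad \alpha_{\pm1}=-i,\qquad \beta_{\pm1}=\mp1 .
\end{gathered} \label{ex}
\end{equation}
Here $A\ne B$, while $\sum a_j^2=\sum b_k^2$. Moreover $\prod_ju_jv_j=e^{\sigma x}$, with $\sigma=\sum_j(a_j+b_j)=6+O(\epsilon)$.

In the expansion (\ref{fexp}) of the Appendix, complementary pairs of index sets have equal coefficients. Thus
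\begin{equation}
\frac f{\det C}=1+e^{\sigma x}+\sum_{j,k}\rho_{jk}\Big(u_jv_k+\frac{e^{\sigma x}}{u_jv_k}\Big),\qquad
\rho_{jk}=C_{jk}(C^{-1})_{kj}. \label{f3}
\end{equation}
Put $m_0=1$ and $m_{\pm1}=-\frac12$. Up to factors $1+O(\epsilon)$, we have $\prod_{l\ne j}(a_j-a_l)=-\epsilon^2/(4m_j)$ and $\prod_{l\ne k}(b_k-b_l)=-\epsilon^2/m_k$. Eq.~(\ref{cinv}) then gives $\rho_{jk}=64\epsilon^{-4}(m_jm_k+O(\epsilon))$.

For $-\epsilon^{-1/2}\le x\le0$ it follows, uniformly in $t$, that
\[
\frac f{\det C}=1+e^{\sigma x}+\frac{64}{\epsilon^4}
\Big[e^{2x}\big(H+O(\epsilon^{1/2})\big)+e^{4x}\big(H^*+O(\epsilon^{1/2})\big)\Big],
\]
where
\[
H=\sum_{j,k}m_jm_k\alpha_j\beta_ke^{i(2k-j)\epsilon t}=(1+i\cos\epsilon t)(1+i\sin2\epsilon t).
\]
The phases in (\ref{ex}) were chosen so that
\[
\re H=1-\cos\epsilon t\,\sin2\epsilon t\ge1-\frac4{3\sqrt3}>\frac15 .
\]
For small $\epsilon$ we conclude that $\re(f/\det C)\ge1$ in this range of $x$. For $x\le-\epsilon^{-1/2}$, Eq.~(\ref{f3}) gives $f/\det C=1+O(\epsilon^{-4}\exp(-\epsilon^{-1/2}))$. Hence $|f|\ge\frac12|\det C|$ for all $x\le0$ and all $t$.

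For $x\le0$ we also have $|u_j|,|v_k|\le e^{x/2}$. So $M$ and $M^{-1}$ are bounded there, and $q$ and $p$ are $O(e^{x/2})$ uniformly in $t$. Eq.~(\ref{sym}) transfers regularity and decay to $x\ge0$.

To raise $N$ by one, adjoin $a=b=\Lambda$ with $\alpha=\beta=1$ and $\Lambda$ large. For $x\le0$ the new diagonal entry of $M$ is at least $1/(2\Lambda)$, and the other new entries have modulus at most $2/\Lambda$. The Schur complement of the old block therefore has modulus at least $1/(2\Lambda)-O(\Lambda^{-2})>0$, uniformly in $x\le0$ and $t$. So $|f|$ is again bounded below, and the step can be repeated. Choosing $\Lambda^2\in1+\epsilon\mathbb Z$ keeps $M$ and $e^{it}u$ periodic in $t$.

\begin{result}
For every $N\ge3$ and every sufficiently small $\epsilon>0$ there is a standing $N$ soliton solution with $A\ne B$ such that $|q(x,t)|\le c\,e^{-|x|/2}$ for a constant $c$ and all $x,t$, and $e^{it}q$ has period $2\pi/\epsilon$ in $t$. For $N=3$ it is given by (\ref{sol}) and (\ref{ex}).
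\end{result}

These breathers decay at the rate $\sqrt{1-\epsilon}$ on the left and $\sqrt{1-2\epsilon}$ on the right. No soliton of the local NLS equation has such wave numbers.

\section{Conclusion}

We have shown that the bright $N$ soliton solutions of (\ref{nnls}) generically collapse infinitely often, and that the bounded ones obey the sum rules (\ref{rules}). The Pick condition (\ref{crit}) completes the classification of bounded solutions for $N=2$ and for standing solitons with rationally independent frequencies. The independence assumption cannot be dropped, since resonant frequencies allow unpaired bounded breathers for every $N\ge3$.

Some questions remain open. For an individual paired solution with $N\ge3$ that is moving or resonant, we have proved (\ref{crit}) sufficient, while its necessity refers to the whole family of positions and phases. We have not listed all the resonant wave numbers that admit bounded solutions, and we have not treated repeated wave numbers.

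\section*{Appendix}

Here we derive (\ref{tau}). For square matrices of equal size,
\[
\det(X+Y)=\sum_{|I|=|J|}(-1)^{\Sigma I+\Sigma J}\det Y_{IJ}\,\det X_{I^cJ^c},
\]
where $\Sigma I$ is the sum of the indices in $I$. With $u^I=\prod_{j\in I}u_j$ and $v^J=\prod_{k\in J}v_k$, this gives
\begin{equation}
f=\sum_{|I|=|J|}(-1)^{\Sigma I+\Sigma J}\det C_{IJ}\,\det C_{I^cJ^c}\;u^Iv^J . \label{fexp}
\end{equation}
In the same way,
\begin{align*}
g&=-\det\left[\begin{pmatrix}C&0\\ \one^T&0\end{pmatrix}
+\begin{pmatrix}\diag(u)\,C\diag(v)&u\\0&0\end{pmatrix}\right]\\
&=\sum_{|I|=|J|+1}\pm\det\begin{pmatrix}C_{IJ}&\one\end{pmatrix}
\det\begin{pmatrix}C_{I^cJ^c}\\ \one^T\end{pmatrix}u^Iv^J .
\end{align*}
The expansion of $\tilde g$ follows by interchanging $(a,u)$ and $(b,v)$.

None of these minors vanishes. A null vector of $(C_{IJ}\ \ \one)$ would give a nonzero rational function $y_0+\sum_{k\in J}y_k/(z+b_k)$ with $|J|+1$ zeros, although its numerator has degree at most $|J|$. The other minors are treated by dropping $y_0$ or by transposing. Finally, $u^Iv^J/(v_1\cdots v_N)$ is a nonzero multiple of $e^{\theta_S}$, where $S=\{a_j:j\in I\}\cup\{-b_k:k\notin J\}$ has $N+|I|-|J|$ elements. This proves (\ref{tau}).

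The classical formula for the inverse of a Cauchy matrix, used in Section 5, is
\begin{equation}
(C^{-1})_{kj}=\frac{\prod_l(a_j+b_l)(a_l+b_k)}
{(a_j+b_k)\prod_{l\ne j}(a_j-a_l)\prod_{l\ne k}(b_k-b_l)} . \label{cinv}
\end{equation}

\end{document}
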